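# Near-Optimal Quantum Circuits for Geometrically Local Lindblad Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Local Lindblad equations describe noisy and dissipatively driven quantum lattices. Recent algorithms simulate $n$ sites for time $T$ to diamond-norm error $\epsilon$ at a cost exceeding the space-time volume by a power of $E\approx\log(nT/\epsilon)$. In the construction of Shen, Wu, Yuan and Zhang, this power is $16D+4$ in dimension $D$, and each site carries $O(E^{6D})$ qubits. We reduce the overhead to $E\operatorname{polylog}E$ in every fixed dimension, for arbitrary jump operators. The circuit uses nearest-neighbour Clifford+T gates. Once the side length exceeds $E\operatorname{polylog}E$, it needs only a constant number of qubits per site.

With unrestricted connectivity and arbitrary one-qubit gates, the overhead in depth, and in gate count for $n\ge E$, becomes doubly logarithmic. With $\operatorname{poly}(E)$ qubits per site, local gates achieve depth $O(T\operatorname{polylog}E+E)$. In this last model we also obtain depth $O(\log n/\log\log n)$ at fixed time and error, matching the known lower bound. The proofs use a dilation whose baths are stacks of jump times. Its expansion converges in operator norm on all bath states, and the circuit reads only those bits of the times that decide their order.

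## 1 Introduction

A quantum lattice coupled to a memoryless environment evolves under a Lindblad equation. We seek circuits that approximate the whole evolution channel. For closed systems, Haah, Hastings, Kothari and Low (HHKL) showed that the cost of this task exceeds the space-time volume by only a polylogarithmic factor [HHKL23]. Their spatial decomposition was recently extended to open systems by carrying it out in a unitary dilation [TYM26, Kit26, SWYZ26].

A wide gap remains. The circuit of Shen, Wu, Yuan and Zhang [SWYZ26] has depth $O(T\log^{16D+4}(nT/\epsilon))$, whereas their lower bound at fixed time and error is $\Omega(\log n/\log\log n)$. Two features of the environment contribute to this overhead. The coupling to a bath grows with its occupation, and each jump time is stored to logarithmically many bits. We avoid both features, which closes the gap up to doubly logarithmic factors on the lattice and completely in the model of the lower bound.

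### 1.1 Main result

Let $\Lambda=\{0,\dots,L-1\}^D$ have $n$ sites, each with boundedly many qubits. Consider

$$
\mathcal L=\sum_{e\in\mathcal T}\mathcal L_e,\qquad
\mathcal L_e(\varrho)=-i[H_e,\varrho]+J_e\varrho J_e^\dagger-\tfrac12\{J_e^\dagger J_e,\varrho\}.
\tag{1}
$$

The matrices $H_e=H_e^\dagger$ and $J_e$ have explicitly given entries and norm at most one. They act within $\ell_\infty$ distance $r_*\ge1$ of an *anchor* site, and each site anchors boundedly many terms. The input model of [SWYZ26] reduces to this one by splitting terms with several jumps and rescaling time. For $T\ge1$ and $0<\epsilon<1$, put

$$
E:=\lceil\log_2(16nT/\epsilon)\rceil .
$$

We write $\widetilde O(x)$ for $O(x\log^{A}E)$, where $A$ depends only on $D$ and the fixed local parameters. Thus $\widetilde O$ hides only powers of $\log\log(nT/\epsilon)$. Circuits may reset auxiliary qubits.

**Theorem 1.1 (Simulation of geometrically local Lindblad dynamics).** *The channel $e^{T\mathcal L}$ can be implemented to diamond-norm error $\epsilon$ in each of the following ways.*

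**(a)** *There is a length $R=\widetilde O(E)$ such that, with $\bar n=\max\{L,R\}^D$, a nearest-neighbour Clifford+T circuit on a $D$-dimensional grid of $O(\bar n)$ qubits achieves*
$$
\text{depth }\widetilde O(TE),\qquad \text{gate count }\widetilde O(\bar nTE),\qquad \widetilde O(\bar nT)\text{ initializations}.
$$

**(b)** *With arbitrary one- and two-qubit gates and unrestricted connectivity, a circuit on $\widetilde O(n+E)$ qubits achieves*
$$
\text{depth }\widetilde O(T),\qquad \text{gate count }\widetilde O((n+E)T).
$$

**(c)** *With $\operatorname{poly}(E)$ qubits per site, and arbitrary two-qubit gates within a site or between neighbouring sites, a circuit achieves depth $\widetilde O(T)+O(E)$. For every fixed $\gamma>0$, another such circuit achieves depth*
$$
O\!\left(TE^\gamma+E/\log E\right).
$$

*The circuits are generated in expected classical time polynomial in $n$, $T$, $\log(1/\epsilon)$ and the input length.*

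Part (a) counts every hardware position and uses a subset of the gates of [SWYZ26]. It lowers the exponent of $E$ from $16D+4$ to $1+o(1)$. For $L\ge R$, which includes $\epsilon=1/\operatorname{poly}(n)$ and $T=\operatorname{poly}(n)$ at large $n$, it also lowers the width from $O(nE^{6D})$ to $O(n)$. The exponent $A$ and the constants are large, so these improvements are asymptotic.

**Corollary 1.2 (Optimal depth).** *At fixed $T\ge1$ and sufficiently small fixed $\epsilon$, the optimal worst-case depth is $\Theta(\log n/\log\log n)$ in model (c) and $(\log n)^{1+o(1)}$ in model (a). For all $T,E\le L$ and sufficiently small $\epsilon$, the first bound in (c) is optimal up to a factor $\widetilde O(1)$.*

### 1.2 Overview of the construction

**A bounded dilation.** Each term has a stack of jump times. Emission pushes a time, and absorption can remove only the top entry. The dilation of a step of duration $s^2$ then has an expansion in which $k$ events contribute operator norm at most $s^k$, whatever the stacks contain.

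**Two spatial scales.** We first decompose the dilation into regions of side $O(E)$. Inside each region we decompose again, at scale $O(\log E)$, and correct the second decomposition exactly. Only long connected clusters contribute to the correction. A configuration of $k$ events can therefore be named with $O(k\log\log E)$ bits, and a step with $1/s=\widetilde O(1)$ suffices to give the correction constant normalization.

**Reading times on demand.** The resulting algorithm has a constant number of rounds per step. It treats jump times as strings of random bits in superposition and uses them only through their order. We store these strings sparsely in the Fourier basis. Hypercontractivity shows that a nearly linear number of bits decides all the comparisons, even on the correlated states left by earlier rounds.

### 1.3 Relation to other simulation methods

| Work | Dynamics | Depth with local gates | Qubits per site |
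|---|---|---|---|
| [TYM26], [Kit26] | Lindblad | $T\operatorname{poly}(E)$ | $\operatorname{poly}(E)$ |
| [SWYZ26] | Lindblad | $O(TE^{16D+4})$ | $O(E^{6D})$ |
| [SWYYZ26] | Hamiltonian only | $O(TE)$ | $O(1)$ |
| Theorem 1.1(a) | Lindblad | $\widetilde O(TE)$ | $O(1)$ for $L\ge R$ |
| Theorem 1.1(c) | Lindblad | $\widetilde O(T)+O(E)$ | $\operatorname{poly}(E)$ |

Kitchen [Kit26] also treats time-dependent generators, which we do not. Mizuta [Miz26] obtains nearly linear gate count for sparsely dissipative systems. For Hamiltonians on a plain lattice, the bound of [SWYYZ26] is smaller than (a) by the hidden doubly logarithmic factor. Depth doubly logarithmic in the precision appears in the parallel Hamiltonian algorithm of [ZWY24].

Several ingredients come from earlier work. The activation of colour classes on a shared bath, and cancellation by inclusion–exclusion, follow [SWYZ26]. Correcting a shallow approximation by a linear combination of unitaries follows [ZSJZ25, SWYYZ26], and we use the amplification identity of [BCCKS15]. A stack is a full Fock space. Bounded stochastic calculus and dilations on one such space are due to Speicher and to Kümmerer and Speicher [Spe91, KS92]. We need one commuting copy per term and prove the required facts directly. The sparse representation of random bits is Zhandry's [Zha19], and parallel memory access by sorting follows [Bea13].

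## 2 Preliminaries and the stack representation

### 2.1 Conventions

Constants $C$ depend only on the fixed parameters and may change between occurrences. Two terms are *adjacent* if their anchors are within distance $r:=2r_*$. Nonadjacent terms have disjoint supports. Connectedness refers to this bounded-degree graph, in which at most $C^j$ connected sets of size $j$ contain a given term. The diameter of a set of terms is that of its anchors.

Set
$$
\rho:=\lceil\log_2E\rceil+r,\qquad s:=2^{-c},\qquad M:=\lceil T/s^2\rceil .
$$
The integer $c$ satisfies $c_0\le c=O(\log E)$. The threshold $c_0=O(\log\rho)$ is fixed in Lemma 4.1 and is taken large enough for the smallness conditions on $s$ below. For $c=c_0$ we have $M=\widetilde O(T)$. After multiplying $\mathcal L$ by $T/(Ms^2)\le1$, the task is to perform $M$ steps $e^{s^2\mathcal L}$.

Let $\eta:=2^{-C_1E}$, with $C_1$ large enough that $nM\eta$ is a sufficiently small multiple of $\epsilon$. Isometries at distance $\eta$ induce channels at diamond distance at most $2\eta$, and errors add under composition.

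### 2.2 The dilation

Term $e$ has the bath $\bigoplus_{h\ge0}L^2[0,1]^{\otimes h}$. We view its $h$th summand as a stack of $h$ times, called *stamps*. Put $K_e=-iH_e-\frac12J_e^\dagger J_e$. For $0\le z\le1/2$ there are three kinds of *event*, with matrices

$$
\text{pop: }-zJ_e^\dagger,\qquad \text{push: }zJ_e,\qquad \text{drift: }z^2K_e .
$$

Each matrix has norm at most $z$. A *pattern* $\sigma$ on $Y\subseteq\mathcal T$ assigns to every $e\in Y$ numbers $(a_e,b_e,d_e)$ of pops, pushes and drifts. Let $k(\sigma)$ be the total number of events. Their respective times $u,v,t$ must satisfy

$$
u_{e,1}<\dots<u_{e,a_e}<v_{e,1}<\dots<v_{e,b_e},\qquad t_{e,1}<\dots<t_{e,d_e}.
\tag{2}
$$

For an interval $I\subseteq[0,1]$, let $\mathsf k_\sigma(u,v,t)$ be the product of all event matrices, with later times on the left. It is defined to be zero unless (2) holds and all times lie in $I$. Define

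$$
(U_\sigma(I)\psi)(v,y)=\int\mathsf k_\sigma(u,v,t)\,\psi(u,y)\,du\,dt .
\tag{3}
$$

In the input, stack $e$ reads $u_{e,1},\dots,u_{e,a_e},y_e$ from the top. In the output it reads $v_{e,b_e},\dots,v_{e,1},y_e$. A stack shorter than $a_e$ is annihilated. Distinct input heights give distinct output heights, so Cauchy–Schwarz yields

$$
\|U_\sigma(I)\|\le z^{k(\sigma)}|I|^{\sum_e(a_e+b_e+2d_e)/2}.
\tag{4}
$$

Write $U_\sigma=U_\sigma([0,1])$ and $U_Y(z)=\sum_\sigma U_\sigma$. The series converges in norm by (4). If $Y$ splits into mutually nonadjacent parts, then $U_\sigma$ and $U_Y(z)$ factor over those parts.

**Lemma 2.1 (Stack dilation).** *The operator $U_Y(z)$ is unitary. On empty stacks it induces the channel $\exp(z^2\sum_{e\in Y}\mathcal L_e)$.*

*Proof.* Let $U(I)=\sum_\sigma U_\sigma(I)$. If $I'$ immediately follows $I$, then $U(I\cup I')=U(I')U(I)$. Indeed, a stamp pushed during $I$ cannot be popped during $I'$, because its value lies in $I$. Every other pair of histories concatenates to a history satisfying (2), and each such history arises once.

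For $|I|=\tau\to0$, expand $U(I)=1+Z_1+Z_2+O(\tau^{3/2})$, with constants depending on $Y$. Here
$$
Z_1=z\sum_e(J_ep_e-J_e^\dagger p_e^\dagger)=-Z_1^\dagger ,
$$
where $p_e$ pushes the indicator function of $I$, so that $p_e^\dagger p_e=\tau$. The operator $Z_2$ contains the single drifts and the patterns with two pushes or pops.

We claim that $Z_2+Z_2^\dagger=Z_1^2$. In $Z_1^2$, a push followed by a pop on the same stack contributes $-z^2\tau J_e^\dagger J_e$. This equals $z^2\tau(K_e+K_e^\dagger)$. Every other product of two events is an integral operator over $I^2$. The half in which the left event is later is a term of $Z_2$. The other half is the adjoint of the term of $Z_2$ obtained by reversing the product and exchanging pushes with pops. This proves the claim.

Consequently $U(I)^\dagger U(I)$ and $U(I)U(I)^\dagger$ both equal $1+O(\tau^{3/2})$. Dividing $[0,1]$ into $1/\tau$ intervals and letting $\tau\to0$ proves unitarity.

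On empty stacks there are no pops. Summing over drifts gives the propagator $\exp(z^2\Delta t\sum_eK_e)$ between successive pushes. The stacks record the term and time of every push. Tracing them out therefore gives the Dyson series of the Lindblad semigroup in its jump part. ∎

From now on $U_Y:=U_Y(s)$.

## 3 Spatial decomposition on two scales

### 3.1 A constant number of local layers

For $w\ge r$, tile $\mathbb Z^D$ by cubes of side $w$. Colour the cubes by their coordinates modulo four, using $\chi=4^D$ colours. Let $\mathcal T_j$ consist of the terms anchored in cubes of colour at most $j$.

The *host* of a cube is the set of terms anchored in it or in a cube touching it. Let $\Omega_j$ be the union of the hosts of colour $j$. These hosts are mutually nonadjacent. Define

$$
F_Y^w:=D_1D_2\cdots D_\chi,\qquad
D_j:=U_{Y\cap\Omega_j\cap\mathcal T_{j-1}}^\dagger\,U_{Y\cap\Omega_j\cap\mathcal T_j}.
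\tag{5}
$$

We call its $2\chi$ unitaries *passes*. Each pass is a tensor product over hosts. Without the restrictions to $\Omega_j$, the product would telescope to $U_Y$.

We also use (5) for $m$ consecutive steps. In that case every $U_Z$ is replaced by a product of $m$ copies, each acting on the stacks of its own step.

**Lemma 3.1 (Locality on all bath states).** *For $1\le m\le E$ steps and $\ell\ge CE/c$, we have $\|F_{\mathcal T}^\ell-U_{\mathcal T}\|\le\eta$.*

*Proof.* We first express the dilation as a Hamiltonian evolution. As $\tau$ runs from $0$ to $1$, the unitary $U_Y(s\tau)$ is generated by
$$
G_Y(\tau)=is\,U_Y'(s\tau)\,U_Y(s\tau)^\dagger .
$$
Expand both factors in patterns. Let $\Phi(X)$ collect the pairs whose events involve exactly the terms in $X$. Then $G_Y=\sum_{X\subseteq Y}\Phi(X)$, and Möbius inversion gives
$$
\Phi(X)=\sum_{Z\subseteq X}(-1)^{|X\setminus Z|}G_Z .
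$$
Hence $\Phi(X)$ is Hermitian. It vanishes for disconnected $X$, because $G_Z$ is additive over nonadjacent parts.

By (4), a pair of patterns with $k$ events contributes at most $2ks^k\le(2s)^k$. Each term of $X$ has six event counts, not all zero. Thus
$$
\|\Phi(X)\|\le\big((1-2s)^{-6}-1\big)^{|X|}\le(Cs)^{|X|}.
$$

Place each stack at its anchor. Let $\bar X$ be the set of sites within $r_*$ of an anchor of $X$. For connected $X$, its size is $O(|X|)$ and its diameter is at most $r|X|$. With $\mu=\ln(1/s)/(2r)$ and $s$ small, every site $x$ satisfies

$$
\sum_{X:\,x\in\bar X}\sup_\tau\|\Phi(X)\|\,|\bar X|\,e^{\mu\operatorname{diam}\bar X}
\le C\sum_{j\ge1}j(C\sqrt s)^j\le1 .
\tag{6}
$$

The $m$-step evolution is generated by such an interaction for time $m$. Under (6), the Lieb–Robinson bound states that operators $O,O'$ on disjoint sets $S,S'$ obey

$$
\|[O(t),O']\|\le2\|O\|\|O'\|\,|S|\,e^{2t-\mu\operatorname{dist}(S,S')}.
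\tag{7}
$$

See [Has10, Theorem 1]. The proof depends only on the norms of the terms and applies to bounded time-dependent interactions on sites of any dimension [NSY19].

Fix $j$, and write $Y=\mathcal T_{j-1}$ and $Y'=\mathcal T_j$. The generator of $U_Y^\dagger U_{Y'}$ is $\sum_XU_Y^\dagger\Phi(X)U_Y$, summed over sets $X\subseteq Y'$ containing a term of colour $j$. The generator of $D_j$ is the same expression with $Y,Y'$ intersected with $\Omega_j$.

Call $X$ long if $\operatorname{diam}\bar X>\ell/4$. By (6), the long sets have total norm at most $ne^{-\mu\ell/4}$. Every short $X$ in the sum lies in $\Omega_j$. By Duhamel's formula, replacing $U_Y$ with $U_{Y\cap\Omega_j}$ in its conjugation costs a time integral of commutators with those $\Phi(X')$ for which $X'\not\subseteq\Omega_j$. The long $X'$ are bounded as before. For short $X'$ we have $\operatorname{dist}(\bar X,\bar X')\ge\ell/2$, and (7) applies.

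Since $\sum_X\|\Phi(X)\||\bar X|\le n$, integrating the difference of the generators gives
$$
\|U_Y^\dagger U_{Y'}-D_j\|=O\!\left(n^2m^2e^{2m-\mu\ell/4}\right).
$$
Sum over the $\chi$ colours and use $\mu=\Theta(c)$, $m\le E$ and $n\le2^E$. ∎

We fix $\ell\le CE$ satisfying this lemma. The cubes of side $\ell$ are called *blocks*.

### 3.2 Exact correction of the smaller decomposition

For $Y$ inside a host at scale $\ell$, write a single step as

$$
U_Y=F_Y^\rho\,W_Y,\qquad W_Y:=(F_Y^\rho)^\dagger U_Y .
\tag{8}
$$

The correction $W_Y$ has $2\chi+1$ passes. A *configuration* $\sigma$ chooses a pattern for each pass. Let $W_\sigma$ be the corresponding product of operators (3) and their adjoints. The *support* of $\sigma$ is the set of terms having an event. Call $\sigma$ *admissible* if every connected component of its support has diameter greater than $\rho$. The empty configuration is admissible.

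**Lemma 3.2 (Cancellation of short components).** *The operator $W_Y$ is the sum of $W_\sigma$ over admissible configurations.*

*Proof.* Suppose $\operatorname{diam}Z\le\rho$. If $Z$ contains a term of colour $j$, then $Z\subseteq\Omega_j$. Otherwise $Z\cap\mathcal T_{j-1}=Z\cap\mathcal T_j$. In both cases the $j$th factor of $F_Z^\rho$ equals $U_{Z\cap\mathcal T_{j-1}}^\dagger U_{Z\cap\mathcal T_j}$. Hence $F_Z^\rho=U_Z$ and $W_Z=1$.

Let $\Delta_X$ be the absolutely convergent sum of $W_\sigma$ over configurations with support $X$. Then $W_Z=\sum_{X\subseteq Z}\Delta_X$. For nonempty $X$ of diameter at most $\rho$, Möbius inversion gives
$$
\Delta_X=\sum_{Z\subseteq X}(-1)^{|X\setminus Z|}\,1=0 .
$$
In general $\Delta_X$ is the product of the $\Delta_{X_i}$ over the components $X_i$ of $X$. It therefore vanishes whenever one component is short. ∎

## 4 Coherent simulation within a spatial block

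By (8), two kinds of *factor* must be implemented. A *small factor* is $U_Y$ with $Y$ inside a host at scale $\rho$. It has one pass, and all its configurations count as admissible. A *large factor* is a correction $W_Y$. This section implements both exactly, on infinite registers. Section 5 makes the registers finite.

### 4.1 Short codes for configurations

A complex number of modulus at most two is a sum of two phases. Each of $-J_e^\dagger$, $J_e$ and $sK_e$ can therefore be written as $\sum_\alpha e^{i\theta_\alpha}P_\alpha$, with boundedly many labels $\alpha$ and local Pauli strings $P_\alpha$.

A *labelled configuration* chooses one label for every event. Let $\widehat W_\sigma$ be the operator obtained by using $e^{i\theta_\alpha}P_\alpha$ as each event matrix. Either kind of factor then has the form

$$
W=\sum_{\sigma\text{ admissible, labelled}}s^{k(\sigma)}\,\widehat W_\sigma .
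\tag{9}
$$

**Lemma 4.1 (Code length).** *There is $c_0=O(\log\rho)$ such that, for $c\ge c_0$, the admissible labelled configurations with $k$ events have distinct codewords of length $(c-1)k$.*

*Proof.* For a small factor, list the events in order of term, kind and index in (2). Each needs $O(\log\rho)$ bits to specify its term, kind and label.

For a large factor, consider a component with $j$ terms. Its diameter exceeds $\rho$, so $j>\rho/r$. A walk around a spanning tree lists its terms in $2j-1$ entries, with consecutive anchors at most $r$ apart. Cut this list into runs of $\lfloor\rho/r\rfloor+1$ entries. There are at most $3rj/\rho$ runs, and each meets at most $2^D$ cubes of the tiling at scale $\rho$. The whole support therefore meets at most $3\cdot2^Drk/\rho$ cubes.

Reserve the integer part of this number of address fields, and list the occupied cubes in increasing order. An address has $O(\log\ell)=O(\rho)$ bits, so these fields take $O(k)$ bits in total.

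Next list the events in order of cube, term, pass, kind and index. An event record contains a flag marking a new cube, the term within that cube, and the pass, kind and label. This takes $O(\log\rho)$ bits. Fill all unused positions with zeros. ∎

### 4.2 Cells and rounds

A *cell* is an infinite string of independent fair bits, identified with a number in $[0,1]$. States are square-integrable functions of countably many cells. Their values lie in the space of the system and of one integer counter $h_e$ per term. A cell is *blank* if the state does not depend on it. Projection onto a blank cell is averaging over that cell.

Term $e$ has cells $\operatorname{tape}(e,i)$, $i\in\mathbb Z$. The space of Section 2 is the subspace $\mathcal V$ in which $h_e\ge0$ and all tape cells outside $1,\dots,h_e$ are blank. Cell $h_e$ is the top of the stack.

Each use of a factor has its own initially blank *auxiliary cells*. These are one code cell and, for each pass, a sign cell and cells $\operatorname{scratch}(e,i)$, $i\ge1$. Read the beginning of the code cell as $0^k1y$, with $|y|=(c-1)k$. A given pair $(k,y)$ has probability

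$$
2^{-k-1}\,2^{-(c-1)k}=s^k/2 .
\tag{10}
$$

To *reject* in a pass means to multiply by $(-1)^b$, where $b$ is the first bit of its sign cell.

Suppose $y$ is a codeword. For each term with events in a given pass, put $m_e=\max\{a_e,b_e\}$. A forward pass consists of two unitaries controlled by the code cell.

1. **Shift round.** Put $o_e=h_e-a_e$. Exchange $\operatorname{tape}(e,o_e+i)$ with $\operatorname{scratch}(e,i)$ for $1\le i\le m_e$. Then set $h_e=o_e+b_e$.

2. **Order round.** Put $o_e=h_e-b_e$ and interpret the cells as
$$
u_{e,i}=\operatorname{scratch}(e,a_e+1-i),\quad
v_{e,i}=\operatorname{tape}(e,o_e+i),\quad
t_{e,i}=\operatorname{scratch}(e,m_e+i).
$$
Reject if some $o_e<0$ or if (2) fails. Otherwise apply the matrices $e^{i\theta_\alpha}P_\alpha$ to the system in time order.

If $y$ is not a codeword, the shift round does nothing and the order round rejects. An adjoint pass uses the inverse of these two rounds.

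Let $\mathsf A$ be the product of the passes of the factor. Let $\Pi$ project its auxiliary cells onto blank. The **reflection round** is $\mathsf R=1-2\Pi$.

**Lemma 4.2 (Exact implementation).** *On $\mathcal V$ with blank auxiliary cells, $-\mathsf A\mathsf R\mathsf A^\dagger\mathsf R\mathsf A$ applies the factor $W$ and returns those cells to blank.*

*Proof.* Fix a codeword and a forward pass. The shift round transfers the input's dependence on the exchanged tape cells to the scratch cells, leaving those tape cells blank. Averaging over the sign cell removes all rejected branches. The order round thus multiplies by the labelled kernel, and averaging over the scratch cells integrates over $u$ and $t$. On $\mathcal V$, the resulting block is the labelled version of (3).

This kernel does not depend on input cells above the old height or on output cells above the new height. It also requires both heights to be nonnegative. The block and its adjoint therefore preserve $\mathcal V$, and the inverse rounds realize the adjoint of (3).

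Different passes have separate scratch and sign cells, so their blocks multiply to $\widehat W_\sigma$. Now average over the code cell. By (9) and (10), $B:=\Pi\mathsf A\Pi$ equals $W/2$ on $\mathcal V$, and $B^\dagger$ equals $W^\dagger/2$ there. Expanding the two reflections gives
$$
-\Pi\mathsf A\mathsf R\mathsf A^\dagger\mathsf R\mathsf A\Pi=3B-4BB^\dagger B ,
$$
which equals $W$ on $\mathcal V$. Since $W$ is unitary, no amplitude leaves the range of $\Pi$. ∎

The inverse circuit implements $W^\dagger$. Small factors in one pass of $F_Y^\rho$ have disjoint registers, so we perform their rounds simultaneously. Together with (8), this proves the following.

**Proposition 4.3.** *For $Y$ inside a host at scale $\ell$, the unitary $U_Y^{\pm1}$ is implemented exactly by $O(1)$ simultaneous shift, order and reflection rounds and their inverses.*

## 5 Circuit implementation and global error analysis

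Let $N$ be $E$ plus the largest number of sites in a block. A host at scale $\ell$ has $O(N)$ terms, system qubits and simultaneous factors. Also $N=\operatorname{poly}(E)$.

### 5.1 Registers and coherent access

Expand a state in the Walsh functions $\varphi_S(\omega)=(-1)^{\sum_{i\in S}\omega_i}$, where $\omega$ lists all bits and $S$ is a finite set of bit addresses. We store $S$ as sorted lists, one per block. Tape and scratch cells belong to the block of their term. Code and sign cells belong to the block of a fixed term of their factor. Initially all lists are empty and all counters are zero.

All counters and indices that occur below are at most $\operatorname{poly}(E)$. An address therefore takes $O(\log E)$ bits relative to its block.

The classical routines we need are sorting, prefix sums and batches of array lookups. A batch of lookups is performed by sorting the requests together with the array entries and spreading each entry along its requests. On data of total length $\widetilde O(Q)$, with $Q=\operatorname{poly}(E)$, these routines have Boolean size $\widetilde O(Q)$ and depth $\widetilde O(1)$ [Bat68, Bea13]. Computing, copying and uncomputing gives clean reversible circuits with the same bounds.

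They implement three operations on the lists.

- **Reading bits.** XORing $\omega_i$ into a qubit is conjugate, by a Hadamard gate on that qubit, to a controlled toggle of $i$ in $S$. A batch of reads is therefore a symmetric difference of lists. It adds at most one entry per requested bit.
- **Exchanging cells.** This relabels the entries of $S$ and preserves their number.
- **Testing for blank cells.** This checks that $S$ contains no address in the specified cells.

For fixed controls, the first two list maps are involutions. An involution is performed in place by computing its value into a fresh register, swapping, and computing it again to clear that register.

### 5.2 The number of bits needed in a round

**Lemma 5.1 (Reading budget).** *Consider a shift or order round on a host. Fix the counters and draw all bits uniformly. Let $k$ be the sum of the numbers read from the leading zeros of the code cells. For each stamp used, let $\beta_i$ be the length of its shortest nonempty prefix shared with no other stamp used. If $Q\ge CN$, then with probability at least $1-2^{1-Q/4}$,*
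$$
k\le Q,\qquad \sum_i\beta_i\le5Q\log_2(8Q).
\tag{11}
$$

*Proof.* The number $k_f$ read for one factor is geometric, with $\mathbb E\,2^{k_f/2}<2$. There are $O(N)$ independent factors, so
$$
\Pr[k>Q]\le2^{O(N)-Q/2}\le2^{-Q/4}.
$$

Condition on code cells with $k\le Q$. The stamps occupy at most $Q$ distinct other cells and are independent. Reveal them one at a time. Let $\lambda_i$ be the longest prefix length that stamp $i$ shares with an earlier stamp. Conditionally on the past, $\Pr[\lambda_i\ge t]\le Q2^{-t}$, and hence $\mathbb E\,2^{\lambda_i/2}\le4Q$. It follows that
$$
\Pr\Big[\sum_i\lambda_i>2Q\log_2(8Q)\Big]\le(4Q)^Q(8Q)^{-Q}=2^{-Q}.
$$

For each $t\ge1$, group the stamps by their first $t$ bits. A group of size $g\ge2$ contains $g$ stamps with $\beta_i>t$ and $g-1$ stamps with $\lambda_i\ge t$. Summing over groups and over $t$ gives $\sum_i(\beta_i-1)\le2\sum_i\lambda_i$. ∎

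The actual states are not uniform in the bits. Their sparse Walsh expansion nevertheless lets us use this estimate.

**Lemma 5.2 (Circuit for one round).** *Suppose the lists of a host have at most $q=\operatorname{poly}(E)$ entries. Every round, or its inverse, has a circuit of size and width $\widetilde O(q+N)$ and depth $\widetilde O(1)$, with error at most $\eta$ on all such inputs. Its work qubits return exactly to zero, and the output lists have $\widetilde O(q+N)$ entries. Its gates are Clifford+T gates and one-qubit phase gates.*

*Proof.* A reflection is implemented exactly by one blank test per factor. For the other rounds, put $Q=C(q+N)$.

*Reading the codes.* Find the first one in every code cell by doubling. At stage $t$, read the first $2^t$ bits of each unresolved cell. If $k\le Q$, there are $O(\log Q)$ stages, each reading at most $2Q$ bits. Then read the codewords, whose total length is at most $cQ$.

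Prefix sums locate their fields. Sorting and lookups check the prescribed order, the padding, and whether each term belongs to the stated pass. For admissibility, each event looks up the $\rho^{O(1)}$ terms within distance $\rho+r$ of its own term and explores its component there. The full component has diameter greater than $\rho$ exactly when the explored part does. This costs $\widetilde O(1)$ per event.

*Shift round.* Compute the list of at most $Q$ exchanges from the codes and counters. Perform them and uncompute that list. Add $b_e-a_e$ to the counters. Finally, undo the reading of the code cells, which have not moved.

*Order round.* At stage $t$, read and sort the first $2^t$ bits of every stamp that is still tied with another. Under (11), there are $O(\log Q)$ stages and each reads at most $2\sum_i\beta_i$ bits. Record the rank of each prefix at each stage, giving equal prefixes equal ranks. The lexicographic order of these rank sequences is the time order. We can now test (2) and read the required sign bits.

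For the factors that do not reject, split each Pauli string into one-qubit Paulis and sort them by qubit and time. Prefix products give one Pauli and one power of $i$ for each system qubit. Apply these in parallel.

Next count the occurrences of each triple of term, kind and label. Apply $\operatorname{diag}(1,e^{i2^j\theta_\alpha})$ to bit $j$ of the corresponding count. This supplies all coefficient phases. Apply the rejection signs and uncompute. The uncomputation is exact because the bits and counters have not changed.

*Truncation.* If a reading budget is exceeded, the circuit does nothing. It therefore implements exactly a truncated unitary, which agrees with the ideal round whenever (11) holds. All reads together add $\widetilde O(Q)$ entries, and we allocate the lists accordingly. It remains to bound the error.

Fix the counters. The input $\psi(\omega)$ is a Hilbert-space-valued polynomial of degree at most $q$ in the bits of the host. Bonami's lemma states that $\mathbb Ef^4\le9^q(\mathbb Ef^2)^2$ for every real polynomial $f$ of degree at most $q$ in uniform bits [OD14, Chapter 9]. Apply it to the real coordinates of $\psi$ and use the triangle inequality in $L^2$. This gives
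$$
\big(\mathbb E\|\psi(\omega)\|^4\big)^{1/2}\le3^q\,\mathbb E\|\psi(\omega)\|^2 .
$$
Let $\mathcal B$ be the event that a condition of (11) needed in this round fails. Cauchy–Schwarz and Lemma 5.1 give
$$
\|\mathbf 1_{\mathcal B}\psi\|\le3^{q/2}\Pr[\mathcal B]^{1/4}\|\psi\|
\le3^{q/2}\,2^{1/4-Q/16}\|\psi\|\le\tfrac12\eta\|\psi\| ,
$$
for a sufficiently large constant in $Q$, since $N\ge E$. Different counter values are orthogonal, so the same bound holds for their superpositions. The two unitaries differ on $\psi$ by at most $2\|\mathbf 1_{\mathcal B}\psi\|$. The argument for inverse rounds is identical. ∎

In one step of $F^\ell_{\mathcal T}$, each block takes part in $O(1)$ rounds. Starting from empty lists, Lemma 5.2 therefore keeps every list at size $\widetilde O(N)$ in the actual circuit. Counters and indices are bounded by the sum of the reading budgets, as assumed above.

To add the errors, compare each truncated round with its ideal version on the actual preceding state, and propagate the difference through the remaining ideal unitaries. Each host circuit then has

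$$
\text{size and width }\widetilde O(N),\qquad \text{depth }\widetilde O(1),\qquad \text{error }O(\eta).
\tag{12}
$$

The lists encode only cells that are eventually discarded, so the encoding does not affect the system channel.

### 5.3 Proof of the main theorem

In every part, Lemmas 2.1 and 3.1, Proposition 4.3 and (12) bound the total error before gate synthesis by $O(nM\eta)\le\epsilon/2$. Hosts whose central block has no terms are omitted, since their two passes cancel.

**Part (b).** Take $c=c_0$ and $\ell=\Theta(E)$ with $\ell\ge E$. Implement each step by the $2\chi$ layers of host circuits in $F^\ell_{\mathcal T}$, and then reset the auxiliary registers. There are $\lceil L/\ell\rceil^D$ blocks, and $N=E+\min\{L,\ell\}^D$. The product of these quantities is $O(n+E)$. Equation (12) and $M=\widetilde O(T)$ give the stated bounds.

**Part (a).** We reschedule the circuit of part (b) and route it on a grid. Each block, including its share of work qubits, needs at most $\nu\ell^D$ auxiliary qubits, where $\nu=\widetilde O(1)$. Group the blocks into *supercubes* of side $R=\kappa\ell$, with integer $\kappa=\lceil C\nu\rceil$. Refine the lattice by a constant factor so that each site has at least one spare qubit.

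Number the $2\chi$ layers of a step in execution order. Assign a host in layer $i$, with central block $y\in\mathbb Z^D$, to the time slot

$$
\operatorname{dist}(y_1,\kappa\mathbb Z)+4i .
\tag{13}
$$

Hosts that share a register or a system qubit have central blocks at distance at most three. Their order is therefore preserved by (13), and the circuit is unchanged.

The registers of block $y$ are used only within $O(1)$ slots of $\operatorname{dist}(y_1,\kappa\mathbb Z)$. Allocate them at their first use and reset them after their last use. At any slot, a supercube then has $O(\kappa^{D-1})$ blocks with allocated registers. These need
$$
O(\nu\kappa^{D-1}\ell^D)\le R^D
$$
qubits, which fit in its spare positions. The total width is $O(\bar n)$, and each step makes $\widetilde O(\bar n)$ initializations.

Within a slot, process the supercubes in $3^D$ classes according to their coordinates modulo three. Hosts centred in a supercube act within that supercube and its neighbours. These neighbourhoods are disjoint grids of side $O(R)$ within each class.

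Any permutation of such a grid can be realized by $O(R)$ layers of nearest-neighbour swaps [ACG94]. For each layer of the host circuits, place the operands of every gate consecutively along a path through the grid, apply the gates, and undo the permutation.

A one-qubit phase gate can be approximated to error $\xi$ by $O(\log(1/\xi))$ Clifford+T gates with two helper qubits, in expected polynomial classical time [KMM13]. We include the helpers in $\nu$. The circuit has $2^{O(E)}$ phase gates, so sequences of length $O(E)$ keep their total contribution to the error below $\epsilon/2$.

One step has $O(\kappa)$ slots. Each slot has $\widetilde O(1)$ layers, and each layer takes depth $O(R+E)$. The depth per step is thus $\widetilde O(E)$. Multiplying by $M=\widetilde O(T)$ gives the depth, and multiplying by the width gives the gate count.

**Part (c).** Take $\ell=\Theta(E/c)$ and divide the $M$ steps into groups of at most $E$. Apply Lemma 3.1 to each whole group, keeping separate lists and counters for each of its steps.

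To execute one pass on a host, move its system qubits and registers to one site in that host. With $\operatorname{poly}(E)$ qubits per site, all these qubits can travel on separate wires, in depth $O(\ell)$. Run the circuits (12) for the steps of the group at that site, in reverse for an adjoint pass, and move the qubits back. The lists of each step still undergo only $O(1)$ rounds. The total depth is

$$
O\big((M/E+1)\ell\big)+\widetilde O(M)=\widetilde O(T4^c)+O(E/c).
$$

The choice $c=c_0$ gives $\widetilde O(T)+O(E)$. The choice $c=c_0+\lceil(\gamma/3)\log_2E\rceil$ gives $O(TE^\gamma+E/\log E)$.

All the circuits are assembled from explicit sorting networks, tables of terms, and angles that are needed only to $O(E)$ bits. This proves the classical running-time bound. ∎

**Remark 5.3 (Arbitrary sets of sites).** For an arbitrary finite $\Lambda\subset\mathbb Z^D$, the proof of (a) needs only the supercubes meeting $\Lambda$ and their neighbours. The depth remains $\widetilde O(TE)$, the width is $\widetilde O(nE^D)$, and the gate count is $\widetilde O(nTE^{D+1})$. All three bounds improve those of [SWYZ26] without any condition on the shape or size of $\Lambda$.

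## 6 Comparison with the geometric lower bounds

We use [SWYZ26, Theorem 6.1] in the following form. For sufficiently large $L$, for $T\ge1$, and for sufficiently small $\epsilon$, some generator of the form (1) with $H_e=0$ requires depth

$$
\Omega\!\left(\min\left\{L,\;T+\frac{E'}{\log(e+E'/T)}\right\}\right),
\qquad E'=\log(2n/\epsilon).
\tag{14}
$$

This holds for circuits of two-qubit gates of bounded range, with resets and any finite number of initially unentangled auxiliary qubits per site. It therefore applies to models (a) and (c).

*Proof of Corollary 1.2.* At fixed $T$ and $\epsilon$, the bound (14) is $\Omega(\log n/\log\log n)$. The second circuit in (c), with $\gamma=1/2$, attains this order. The circuit in (a) has depth $\log n\,(\log\log n)^{O(1)}$.

If $T,E\le L$, then $E'=\Theta(E)$ and (14) is $\Omega(T+E/\log E)$. The first bound in (c) exceeds this by at most a power of $\log E$. ∎

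## 7 Discussion

The stack dilation puts open-system patching within the scope of ordinary operator-norm locality bounds. Sparse storage of its jump times then allows a region with at least $E$ sites to be simulated to error $2^{-\Omega(E)}$ with doubly logarithmic overhead. The remaining factor $E$ in Theorem 1.1(a) comes from routing and gate synthesis.

Three questions remain. We have not removed the doubly logarithmic factors, whose exponent grows rapidly with $D$ in our analysis. We do not know whether the additive depth of part (c) is possible at constant auxiliary density, since our circuit retains the baths of many steps. Finally, generators that vary within a step would require the circuit to use the values of the jump times as well as their order.
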